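\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sort}{\operatorname{sort}}
\newcommand{\om}{\Omega}
\newcommand{\B}{\mathcal{B}_m}
\newcommand{\Wb}{Wb}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ldir}{[\![}
\newcommand{\rdir}{]\!]}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title[Gaussian embeddings and partial transportation]{A Gaussian embedding of unordered $m$-tuples with a partial transportation metric}
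\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\om$ be a non-empty, open, proper subset of $\R^n$. Bate and Garc\'ia Pulido proved that the unordered tuples of at most $m$ points of $\om$, with the partial transportation metric of Figalli and Gigli, admit a bi-Lipschitz embedding into Hilbert space with distortion at most $c(n)m^{n+5/2}$.

We give a short proof, which also lowers the bound to $28m^2$ in every dimension. The embedding evaluates one explicit Gaussian process at the points of a tuple and lists the values in increasing order.
\end{abstract}

\maketitle

\section{Introduction}

Transportation metrics compare two measures through the least cost of moving one onto the other. In the variant of Figalli and Gigli \cite{FG}, the measures live on a non-empty, open, proper set $\om\subset\R^n$ whose boundary acts as an unlimited reservoir, so their masses need not agree. The distance is given by
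\begin{equation}\label{def-wb}
\Wb_2(\mu,\nu)^2=\inf_\gamma\int\|x-y\|^2\dd\gamma(x,y),
\end{equation}
where $\gamma$ ranges over the \emph{partial couplings} of $\mu$ and $\nu$. These are the Borel measures on $\R^n\times\R^n$ whose two marginals, restricted to $\om$, are $\mu$ and $\nu$.\footnote{One may also require $\gamma$ to be concentrated on $\overline\om\times\overline\om$. The proof of Lemma~\ref{matching} shows that this gives the same distance between tuples.} Writing $\ldir x\rdir$ for the Dirac mass at $x$, we consider this metric on the set of unordered tuples of at most $m$ points,
\[
\B(\om)=\Big\{\sum_{i=1}^k\ldir x_i\rdir : 0\le k\le m,\ x_1,\dots,x_k\in\om\Big\}.
\]

Almgren showed that unordered $m$-tuples in $\R^n$, with the ordinary Wasserstein distance, bi-Lipschitz embed into a Euclidean space \cite{Almgren,DLS}. Bate and Garc\'ia Pulido \cite[Theorem 1.1]{BGP} found the counterpart for partial transport: $\B(\om)$ embeds into Hilbert space with distortion at most $c(n)m^{n+5/2}$. Here the distortion of a map is the product of its Lipschitz constant and that of its inverse. The purpose of this article is to give a simpler proof of their theorem. We obtain it in the following stronger form.

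\begin{theorem}\label{main}
Let $m,n\in\N$ and let $\om\subset\R^n$ be non-empty, open and proper. There is a map $\zeta\colon\B(\om)\to\ell_2$ such that, for all $p,q\in\B(\om)$,
\[
\frac{\Wb_2(p,q)}{16m^2}\le\|\zeta(p)-\zeta(q)\|\le\sqrt3\,\Wb_2(p,q).
\]
In particular, the distortion of $\zeta$ is at most $28m^2$.
\end{theorem}

The proof in \cite{BGP} first rewrites $\Wb_2$ as a matching problem for a \emph{shortcut metric}, in which one may travel along $\partial\om$ for free. It then takes a Whitney decomposition of $\om$, localises tuples to each cube with cut-off maps, assembles the optimal matchings of different cubes into one permutation, and applies Almgren's theorem cube by cube.

We keep only the first of these steps, in the form of Lemma~\ref{matching}. Our main observation, Proposition~\ref{process}, is that the kernel
\begin{equation}\label{kernel}
K(x,y)=\frac{2\rho(x)^2\rho(y)^2}{\rho(x)^2+\rho(y)^2+\|x-y\|^2},
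\qquad \rho(x)=\dist(x,\R^n\setminus\om),
\end{equation}
is the covariance of a Gaussian process $G$ whose increments have the size of the shortcut distance. Thus $G$ is a single real coordinate that serves on all of $\om$ and at all scales, and there is nothing to localise or assemble. On the real line optimal matchings are found by sorting, so we let $\zeta(p)$ be the sorted list of the values of $G$ on $p$. The upper bound in Theorem~\ref{main} then follows from linearity of expectation and the lower bound from a union bound, see Section~\ref{sec-embedding}. Almgren's theorem is not needed. We quote only three textbook facts: Birkhoff's theorem, the rearrangement inequality and the existence of a Gaussian process with a given covariance.

Much of this strategy has precedents. Sorting linear projections is the idea behind Almgren's embedding, and averaging over the projections gives the sliced Wasserstein distance of Rabin, Peyr\'e, Delon and Bernot \cite{RPDB}. That slicing loses at most a factor quadratic in the number of points was shown by Carri\`ere, Cuturi and Oudot \cite{CCO} in the plane, and by Dym, Wellershoff, Tsoukanis, Levy and Balan \cite{DWTLB} for tuples in $\R^n$, uniformly in $n$. Section~\ref{sec-embedding} is a Gaussian version of that estimate. Weighill \cite{Weighill} obtained coarse embeddings of spaces of tuples by first mapping the underlying space into Hilbert space and then slicing. Mixing Gaussian kernels to produce positive semidefinite ones goes back to Schoenberg \cite{Schoenberg}, and Mendel and Naor \cite{MN} used the Gaussian kernel to embed the truncated metric $\min\{\|x-y\|,D\}$ into Hilbert space. In \eqref{kernel} the truncation level varies with the point, as the length scale does in nonstationary covariance models \cite{PS}. Our contribution is the choice of \eqref{kernel} and its comparison with the shortcut distance, which make slicing available for every $\om$.

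When $\om=\{(x,y)\in\R^2:y>x\}$, the elements of $\B(\om)$ are the persistence diagrams with at most $m$ points \cite{DL}. For these, Mitra and Virk have constructed coarse and uniform embeddings into Hilbert space \cite{MV1,MV2}, and Theorem~\ref{main} lowers the bi-Lipschitz distortion obtained in \cite{BGP} from order $m^{9/2}$ to order $m^2$.

\section{Unordered tuples and sorting}

We recall two classical facts about matchings. Let $\Sigma_N$ be the group of permutations of $\{1,\dots,N\}$. The first fact says that splitting unit masses never lowers the cost of transport.

\begin{lemma}\label{birkhoff}
Let $\gamma$ be a Borel measure on $\R^n\times\R^n$ with marginals $\mu=\sum_{i=1}^N\ldir x_i\rdir$ and $\nu=\sum_{j=1}^N\ldir y_j\rdir$. For any Borel function $f\ge0$,
\[
\int f\dd\gamma\ge\min_{\sigma\in\Sigma_N}\sum_{i=1}^N f(x_i,y_{\sigma(i)}).
\]
\end{lemma}

\begin{proof}
The matrix $P_{ij}=\gamma(\{(x_i,y_j)\})/\big(\mu(\{x_i\})\nu(\{y_j\})\big)$ is doubly stochastic, and the integral equals $\sum_{i,j}P_{ij}f(x_i,y_j)$. By Birkhoff's theorem \cite{Birkhoff}, every doubly stochastic matrix is a convex combination of permutation matrices.
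\end{proof}

For $a\in\R^N$, let $\sort(a)\in\R^N$ list the entries of $a$ in non-decreasing order. The second fact is that, for all $a,b\in\R^N$,
\begin{equation}\label{sorting}
\|\sort(a)-\sort(b)\|^2=\min_{\sigma\in\Sigma_N}\sum_{i=1}^N(a_i-b_{\sigma(i)})^2 .
\end{equation}
After expanding the squares, this is the rearrangement inequality \cite[Theorem 368]{HLP}, which states that $\max_\sigma\sum_i a_ib_{\sigma(i)}=\langle\sort(a),\sort(b)\rangle$.

\section{Partial transport and the shortcut cost}

From now on $m$ and $\om$ are as in Theorem~\ref{main}. We set $F=\R^n\setminus\om$ and $\rho=\dist(\cdot,F)$. A unit mass at $x$ can be turned into a unit mass at $y$ either directly or through the boundary, which suggests the following cost.

\begin{definition}
The \emph{shortcut cost} of $x,y\in\R^n$ is
\[
\Delta(x,y)=\min\{\|x-y\|^2,\ \rho(x)^2+\rho(y)^2\}.
\]
\end{definition}

On $\om$, this agrees with the square of the shortcut metric of \cite{BGP} up to a factor of $2$. By the definition of $\rho$,
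\begin{equation}\label{outside}
\Delta(x,z)=\Delta(z,x)=\rho(x)^2\qquad\text{for all }x\in\R^n,\ z\in F.
\end{equation}

\begin{notation}\label{padding}
Fix a point $o\in\partial\om\subset F$. Given $p=\sum_{i=1}^k\ldir p_i\rdir\in\B(\om)$, extend the list of its points to length $2m$ by setting $p_{k+1}=\dots=p_{2m}=o$.
\end{notation}

The next lemma is a version for tuples of the reduction in \cite[Section 3]{BGP}; compare also \cite{DL} for the half-plane.

\begin{lemma}\label{matching}
For all $p,q\in\B(\om)$,
\[
\Wb_2(p,q)^2=\min_{\sigma\in\Sigma_{2m}}\sum_{i=1}^{2m}\Delta(p_i,q_{\sigma(i)}).
\]
\end{lemma}

\begin{proof}
For $x\in\overline\om$, choose $x'\in\partial\om$ with $\|x-x'\|=\rho(x)$. Fix $\sigma\in\Sigma_{2m}$. For each pair $(x,y)=(p_i,q_{\sigma(i)})$, the two measures
\[
\ldir(x,y)\rdir\qquad\text{and}\qquad\ldir(x,x')\rdir+\ldir(y',y)\rdir
\]
have the same marginals on $\om$, and the cheaper of them in \eqref{def-wb} costs $\Delta(x,y)$. The sum over $i$ of the cheaper measures is a partial coupling of $p$ and $q$. This proves ``$\le$''.

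Conversely, let $\gamma$ be a partial coupling of $p$ and $q$. Discard its part on $F\times F$, which leaves a mass of at most $p(\om)+q(\om)\le2m$. Push what remains forward by the map that replaces each of $x,y$ by $o$ if it lies in $F$. Finally, add mass at $(o,o)$ to bring the total to $2m$. The marginals of the resulting measure $\gamma'$ have mass $2m$, are concentrated on $\om\cup\{o\}$, and equal $p$ and $q$ on $\om$. They are therefore $\sum_{i=1}^{2m}\ldir p_i\rdir$ and $\sum_{i=1}^{2m}\ldir q_i\rdir$. By \eqref{outside}, none of the three operations changes the integral of $\Delta$, so
\[
\int\|x-y\|^2\dd\gamma\ge\int\Delta\dd\gamma=\int\Delta\dd\gamma'.
\]
Applying Lemma~\ref{birkhoff} to $\gamma'$ proves ``$\ge$''.
\end{proof}

\section{A description of the shortcut cost in terms of a Gaussian process}

A symmetric function $K\colon T\times T\to\R$ on a set $T$ is \emph{positive semidefinite} if $\sum_{j,k}a_ja_kK(x_j,x_k)\ge0$ for all finite families $x_j\in T$ and $a_j\in\R$. Every such function is the covariance of a centred Gaussian process \cite[Theorem 12.1.3]{Dudley}. That is, some probability space carries jointly Gaussian real random variables $(G_x)_{x\in T}$ with $\E G_x=0$ and $\E G_xG_y=K(x,y)$.

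\begin{proposition}\label{process}
There is a centred Gaussian process $(G_x)_{x\in\R^n}$ such that, for all $x,y\in\R^n$,
\begin{equation}\label{increments}
\tfrac12\Delta(x,y)\le\E(G_x-G_y)^2\le3\Delta(x,y).
\end{equation}
\end{proposition}

\begin{proof}
Define $K$ by \eqref{kernel}, with $0/0=0$. Setting $f_\lambda=\rho^2e^{-\lambda\rho^2}$, we have
\[
K(x,y)=2\int_0^\infty f_\lambda(x)f_\lambda(y)\,e^{-\lambda\|x-y\|^2}\dd\lambda .
\]
If $Z$ is a standard Gaussian vector in $\R^n$, then $e^{-\lambda\|x-y\|^2}=\E\, e^{\mathrm i\sqrt{2\lambda}\langle Z,x-y\rangle}$. Hence
\[
\sum_{j,k}a_ja_kK(x_j,x_k)=2\int_0^\infty\E\Big|\sum_ja_jf_\lambda(x_j)e^{\mathrm i\sqrt{2\lambda}\langle Z,x_j\rangle}\Big|^2\dd\lambda\ge0,
\]
and so there is a centred Gaussian process $G$ with covariance $K$.

Now fix $x,y$ and write
\[
s=\rho(x),\qquad t=\rho(y),\qquad A=s^2+t^2,\qquad B=\|x-y\|^2,
\]
so that $K(x,x)=s^2$, $K(y,y)=t^2$ and $\Delta(x,y)=\min\{A,B\}$. If $A=0$, all three terms of \eqref{increments} vanish. Otherwise,
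\[
\E(G_x-G_y)^2=A-\frac{4s^2t^2}{A+B}=\frac{AB+(s+t)^2(s-t)^2}{A+B}.
\]
Here $(s+t)^2\le2A$, and $(s-t)^2\le B$ because $\rho$ is $1$-Lipschitz. Therefore
\[
\tfrac12\min\{A,B\}\le\frac{AB}{A+B}\le\E(G_x-G_y)^2\le\frac{3AB}{A+B}\le3\min\{A,B\}.\qedhere
\]
\end{proof}

\section{The sorting embedding into Hilbert space}\label{sec-embedding}

Let $G$ be the process of Proposition~\ref{process}, and let $H=L^2(\Prob;\R^{2m})$ be the Hilbert space of square integrable random vectors on its probability space.

\begin{definition}
Using Notation~\ref{padding}, define $\zeta\colon\B(\om)\to H$ by
\[
\zeta(p)=\sort(G_{p_1},\dots,G_{p_{2m}}).
\]
\end{definition}

This does not depend on the order in which the points of $p$ are listed. It belongs to $H$ because sorting is continuous and preserves the Euclidean norm.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $p,q\in\B(\om)$. By \eqref{sorting},
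\[
\|\zeta(p)-\zeta(q)\|_H^2=\E M,\qquad\text{where}\quad M=\min_{\sigma\in\Sigma_{2m}}\sum_{i=1}^{2m}(G_{p_i}-G_{q_{\sigma(i)}})^2 .
\]
The upper bound follows from \eqref{increments} and Lemma~\ref{matching}:
\[
\E M\le\min_{\sigma\in\Sigma_{2m}}\sum_{i=1}^{2m}\E(G_{p_i}-G_{q_{\sigma(i)}})^2\le3\Wb_2(p,q)^2 .
\]

For the lower bound, let $\epsilon=1/(8m^2)$. Every centred Gaussian variable $g$ satisfies
\[
\Prob\big(g^2<\epsilon^2\,\E g^2\big)\le\epsilon,
\]
because the standard normal density is less than $1/2$ (if $\E g^2=0$, the event is empty). Apply this to each of the $4m^2$ variables $G_{p_i}-G_{q_j}$. By the union bound and \eqref{increments}, with probability at least $1-4m^2\epsilon=1/2$ we have
\[
(G_{p_i}-G_{q_j})^2\ge\frac{\epsilon^2}{2}\Delta(p_i,q_j)\qquad\text{for all }1\le i,j\le2m .
\]
On this event, Lemma~\ref{matching} gives $M\ge\frac{\epsilon^2}{2}\Wb_2(p,q)^2$, whichever permutation attains the minimum in $M$. Since $M\ge0$ everywhere,
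\[
\E M\ge\frac{\epsilon^2}{4}\Wb_2(p,q)^2=\left(\frac{\Wb_2(p,q)}{16m^2}\right)^2 .
\]

Finally, tuples of points with rational coordinates are dense in $\B(\om)$ and $\zeta$ is Lipschitz. The closed linear span of $\zeta(\B(\om))$ is therefore separable, and so is isometric to a subspace of $\ell_2$.
\end{proof}

\begin{remark}
For $1\le r<\infty$, define $\Wb_r$ by using the exponent $r$ in place of $2$ in \eqref{def-wb}. Lemma~\ref{matching} and its proof remain valid with the cost $\min\{\|x-y\|^r,\rho(x)^r+\rho(y)^r\}$. Thus $\Wb_r(p,q)$ is the least $\ell_r$-norm in a finite family of vectors, where the family does not depend on $r$ and each vector has at most $2m$ non-zero entries. By H\"older's inequality, the same map $\zeta$ embeds $(\B(\om),\Wb_r)$ with distortion at most $28m^2(2m)^{|1/r-1/2|}$.
\end{remark}

\begin{remark}
We do not claim that the order $m^2$ is optimal. For $n\ge3$, some growth in $m$ is unavoidable, as Bate and Garc\'ia Pulido \cite[Section 5]{BGP} deduce from a theorem of Andoni, Naor and Neiman \cite{ANN}. They also show that $\ell_2$ cannot in general be replaced by a finite dimensional space \cite[Section 3]{BGP}.
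\end{remark}

\end{document}
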